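\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\gothm{\mathfrak{m}}
\def\gothq{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
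\newcommand{\smat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\begin{document}
\title{Serre duality and unramifiedness in weight one for Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a real quadratic field and $p$ an odd prime inert in $F$. We give a short proof of the theorem of Emerton, Reduzzi and Xiao that the Galois representations attached to mod $p^m$ Hilbert modular classes of parallel weight one are unramified at $p$. Patching is replaced by a computation with Serre duality, which shows that a Hecke operator killing enough modular forms of weight one also kills $H^1$. The proof uses no deformation ring, and no Hecke operator at $p$ in positive degree. The residual representation is only assumed to be irreducible and not dihedral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

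\section{Introduction}

This paper concerns the behaviour at $p$ of the Galois representations attached in \cite{ERX0} to torsion classes in the coherent cohomology of a Hilbert modular surface. Calegari and Geraghty \cite{CG} predicted that in parallel weight one they are unramified at $p$, in every cohomological degree.

Let $F$ be a real quadratic field and $p$ an odd prime inert in $F$. Let $\calO$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\varpi$. Write $X$ for a smooth toroidal compactification of the Hilbert modular surface of any sufficiently small level prime to $p$, and $\omega$ for the line bundle of weight one. In the notation of \cite{ERX} these are $\mathrm{Sh}^{\mathrm{tor}}$ and $\omega^{(\mathbf 1,-1)}$. For $m\le\infty$, the operators $T_\gothq$ and $S_\gothq$ at the good primes generate a commutative algebra of endomorphisms of $H^\bullet(X_{\calO/\varpi^m},\omega)$, where $\varpi^\infty=0$. Let $A$ be a finite local algebra over it, for instance one of its local factors. A continuous representation $\rho:G_F\to\GL_2(A)$ \emph{arises from} this cohomology if, for almost all $\gothq$, it is unramified at $\gothq$ and $\tr\rho(\Frob_\gothq)=T_\gothq$.

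Emerton, Reduzzi and Xiao \cite[Theorem 1.1]{ERX} proved that $\rho$ is unramified at $p$ when $p>3$, the image of $\bar\rho$ contains $\SL_2(\FF_p)$, and $\bar\rho(\Frob_p)$ has distinct eigenvalues. They construct an operator $T_p$ on cohomology in all degrees, treat $H^0$ by doubling, and reach $H^1$ by patching complexes. The first two steps have since been improved: see \cite{FP,Di1} for $T_p$, and \cite{DW,DDW,KLS} for $H^0$. To our knowledge, $H^1$ has been reached only by patching. We prove the following without it.

\begin{theorem}\label{T:main}
Let $\rho$ arise from $H^\bullet(X_{\calO/\varpi^m},\omega)$, with $m\le\infty$. Assume that $\bar\rho$ is absolutely irreducible and is not induced from a character of a quadratic extension of $F$. Then $\rho$ is unramified at $p$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This contains \cite[Theorem 1.1]{ERX}. For $p>3$ the group $\SL_2(\FF_p)$ is perfect and acts absolutely irreducibly. So if it lies in $\bar\rho(G_F)$, then $\bar\rho$ is absolutely irreducible on $G_F$ and on every subgroup of index two.
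\item From \cite{ERX} we take only the setting. We also prove the degree zero case, including the construction of $T_p$ on modular forms. The outside inputs are the standard geometry of the integral models, classical results on automorphic forms in characteristic zero, and the theorem of Gelfand and Kazhdan on $\GL_2$ of a local field.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}
Localize at the maximal ideal $\gothm$ given by $\bar\rho$. Let $t$ be a Hecke operator away from $p$ which kills the modular forms of weight one with torsion coefficients, at a deep enough tame level. By duality $t$ kills $H^2$. We show that it kills $H^1$ (Theorem~\ref{T:comparison}), and this reduces Theorem~\ref{T:main} to degree zero. Long exact sequences alone show only that a power of $t$ kills $H^1$; patching is used in \cite{ERX} to remove that exponent.

Weight one is its own Serre dual. After twisting by an involution of the tower of surfaces, Serre duality becomes a skew-symmetric pairing on $H^1$ for which $t$ is self-adjoint. Thus $(tx,y)$ is skew-symmetric in $x$ and $y$. We prove that it is also symmetric, so that it vanishes.

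The symmetry comes from the $q$-expansion principle. In dual form, it says that the integral $H^2$ is generated under Hecke operators by one class $\epsilon$, the first Fourier coefficient. Write the Bocksteins of $x$ and $y$ as $a\epsilon$ and $b\epsilon$. A few lines of computation with cochains give $(tx,y)=(ty,x)$, provided that $a^*b=b^*a$, where $*$ denotes the adjoint. The theorem of Gelfand and Kazhdan lets us choose $a$ and $b$ with this property.

The computation requires that $\gothm$ not occur in characteristic zero. Under the hypotheses of \cite{ERX} this is automatic for $p\ge7$. To cover $p=5$ as well, we twist by a character of $p$-power order at one auxiliary prime.

\subsection{Organization of the paper}
Section~\ref{Sec:2} recalls the geometry and the $q$-expansions. Section~\ref{Sec:3} treats degree zero. Section~\ref{Sec:4} sets up the pairing, and Section~\ref{Sec:5} contains the symmetry argument and the proof of Theorem~\ref{T:main}.

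\subsection*{Credits}
Section~\ref{Sec:3} contains no new idea. Its construction of $T_p$ is the easy half of Diamond's Kodaira--Spencer isomorphism \cite{Di1}, used in the manner of Fakhruddin and Pilloni \cite{FP}. Doubling is due to Wiese \cite{Wie} and Calegari--Geraghty \cite{CG}, and we use the trace identity of Calegari--Specter \cite{CS}, as \cite{DDW} does. Lemma~\ref{L:katz} is a form of a theorem of Katz \cite{Ka}. Changing the characteristic zero spectrum by a character congruent to $1$ is a familiar device; see for example \cite{Ta2}. We have not found the argument of Section~\ref{Sec:5} in the literature.

\section{Hilbert modular surfaces and $q$-expansions}\label{Sec:2}

For the standard facts recalled in this section, see \cite{Ra,AG,Di2}.

\subsection{Setup}\label{S:setup}
Put $\FF=\overline\FF_p$ and $W=W(\FF)$, and identify an algebraic closure of $W[1/p]$ with $\CC$. Let $\AA$ be the ring of finite adeles of $F$ and $\AA^p$ its prime-to-$p$ part. We view a uniformizer $\varpi_\gothq$ at $\gothq$ as an idele. Frobenius elements are arithmetic, and $I_p$ is an inertia group at $p$.

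For a compact open subgroup $\calK=\calK^p\GL_2(\calO_{F,p})$ of $\GL_2(\AA)$, let $Y=Y_\calK$ be the Hilbert modular surface over $W$ with complex points $\GL_2(F)^+\backslash\mathfrak H^2\times\GL_2(\AA)/\calK$. Let $X=X_\calK$ be a toroidal compactification, with boundary $D$. We write $\omega_k$ for the line bundle of weight $(\mathbf k,k-2)$, and $\omega=\omega_1$. Over $\CC$, the sections of $\omega_k$ are functions satisfying
\begin{equation}\label{E:automorphy}
f(\gamma z,\gamma g)=\Nm(cz+d)^k\Nm(\det\gamma)^{-1}f(z,g),\qquad \gamma=\smat abcd\in\GL_2(F)^+,
\end{equation}
and $\GL_2(\AA^p)$ acts by right translation. Apart from this action, $\omega_k$ is $\omega^{\otimes k}$.

We always assume that $\calK$ is sufficiently small. By this we mean that $X$ is smooth, that $\omega$ is a line bundle on it with Kodaira--Spencer isomorphism $\omega_2\cong\Omega^2_X(D)$, and that the covers of $Y$ of deeper tame level are \'etale. This holds in the setting of \cite[\S2]{ERX}, and it passes to open subgroups and to conjugates. The cohomology of $\omega_k$ and of $\omega_k(-D)$ does not depend on the cone decomposition, and prime-to-$p$ Hecke correspondences act on it by pull-back and trace.

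Let $\calS$ be a finite set of primes containing $p$, the primes ramified in $F$, and those where $\calK$ is not $\GL_2(\calO_{F,\gothq})$. Put $\TT^\calS=W[T_\gothq,S_\gothq^{\pm1}:\gothq\notin\calS]$, the generators acting by the double cosets of $\diag(\varpi_\gothq,1)$ and $\diag(\varpi_\gothq,\varpi_\gothq)$. Fix $\bar\rho:G_F\to\GL_2(\FF)$ irreducible and not induced. Fix also the kernel $\gothm$ of a $W$-algebra map $\TT^\calS\to\FF$ sending $T_\gothq$ to $\tr\bar\rho(\Frob_\gothq)$ for almost all $\gothq$. When $\calS$ is enlarged, we still write $\gothm$ for the contraction of $\gothm$.

\subsection{The ordinary locus}
The Hasse invariant $h\in H^0(X_\FF,\omega^{p-1})$ has $q$-expansion $1$. Its divisor $Z$ is reduced, is disjoint from $D$, and is preserved by prime-to-$p$ correspondences \cite{GO,AG}. A power of $\omega$ is the pull-back of an ample bundle under the map $\nu$ to the minimal compactification. In particular $\nu(X_\FF\setminus Z)$ is affine.

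The bundle $\omega_k(-D)$ differs from $\Omega^2_X$ by a bundle of degree zero on the curves contracted by $\nu$. So $R^1\nu_*\omega_k(-D)=0$ on the special fibre, by the Grauert--Riemenschneider theorem for surfaces, which holds in every characteristic \cite[Theorem 10.4]{Ko}. Hence
\begin{equation}\label{E:vanishing}
H^1(X_\FF\setminus Z,\omega(-D))=0,\qquad H^1(X_\FF,\omega_k(-D))=0\quad\text{for }k\gg0.
\end{equation}
By the second equality, cusp forms of large weight over $W/p^n$ lift to $W$.

\subsection{$q$-expansions}\label{S:qexp}
A cusp form $f$ with coefficients in a $W$-module $M$ has Fourier coefficients $a(y,f)\in M$, indexed by $y\in\AA^\times$. When $y_p$ is a unit, the expansion of $f$ at the cusp given by $\diag(y,1)$ is $|y|\sum_{\xi\gg0}a(\xi y,f)q^\xi$. These cusps meet every component of $X_\FF$, so the coefficients determine $f$. For $\gothq=p$ and for $\gothq\notin\calS$, the coefficient $a(y,f)$ depends on $y_\gothq$ only through its valuation, and vanishes if that is negative. There is a character $\psi:\AA^p\to W^\times$, nontrivial at every place, such that
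\begin{align}
a\big(y,\smat ub01f\big)&=|u|\,\psi(yb)\,a(yu,f) &&(u\in\AA^{p,\times},\ b\in\AA^p),\label{E:mirabolic}\\
a(y,T_\gothq f)&=a(y\varpi_\gothq,f)+\Nm(\gothq)\,a(y\varpi_\gothq^{-1},S_\gothq f) &&(\gothq\notin\calS,\ y_\gothq\text{ integral}).\label{E:Tq}
\end{align}

\begin{lemma}\label{L:katz}
Let $f$ be a cusp form of weight one with coefficients in a torsion $W$-module. If $a(y,f)=0$ whenever $y_p$ is a unit, then $f=0$.
\end{lemma}

\begin{proof}
Suppose $f\ne0$. After multiplying by a power of $p$ and applying a linear form, we may assume that the coefficients are in $\FF$. Pass to a principal congruence level, and choose a component $X^\circ$ of $X_\FF$ on which $f\neq0$. At a cusp of $X^\circ$ as in \S\ref{S:qexp}, the exponents lie in a fractional ideal $\mathfrak a$ prime to $p$. As $p$ is inert, only exponents in $p\mathfrak a$ occur in $f$.

At a double point of $D$ above this cusp, there are local parameters $q^{\xi_1},q^{\xi_2}$ with $\xi_1,\xi_2$ a basis of $\mathfrak a$. The rational function $u=f^{p-1}/h$ is a series in their $p$th powers, so $du=0$. Therefore the order of $u$ along any prime divisor is a multiple of $p$, and in particular is not $-1$. Since $Z$ is reduced, $f$ must vanish on $Z\cap X^\circ$. Then $f/h$ is a nonzero section of $\omega^{2-p}$ on $X^\circ$. This is impossible, because $2-p<0$ and a power of $\omega$ comes from an ample bundle.
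\end{proof}

\begin{lemma}\label{L:constant}
We have $H^0(D_\FF,\omega)_\gothm=0$. In particular $H^0(X,\omega/p^n)_\gothm$ consists of cusp forms.
\end{lemma}

\begin{proof}
The space $H^0(D_\FF,\omega_k)$ is the space of constant terms. If $\gothq$ has a totally positive generator congruent to $1$ modulo the level, then $T_\gothq$ acts on it by $1+\Nm(\gothq)^{k-1}$. If the lemma failed, we would therefore have $\tr\bar\rho=2$ on $G_L$ for some ray class field $L$. The restriction $\bar\rho|_{G_L}$ is semisimple and $p$ is odd, so it would be trivial. Then $\bar\rho$ would have abelian image, a contradiction.
\end{proof}

\section{Modular forms of weight one}\label{Sec:3}

Write $\langle p\rangle$ for translation by the central element $p^{-1}\in\GL_2(\AA^p)$. In characteristic zero and weight $k\ge1$, the classical operator $T_p$ satisfies
\[
a(y,T_pf)=a(y\varpi_p,f)+p^{2(k-1)}a(y\varpi_p^{-1},\langle p\rangle f)\qquad(y_p\text{ integral}).
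\]
Hence it preserves the cusp forms over $W$.

\begin{proposition}\label{P:Tp}
There is a $\TT^\calS$-linear endomorphism $T_p$ of $H^0(X,\omega/p^n)_\gothm$ given on $q$-expansions by the same formula, with $k=1$.
\end{proposition}

\begin{proof}
Let $\pr_1,\pr_2:Y_0(p)\to Y$ be the proper maps from the surface of Iwahori level. It is a flat local complete intersection over $W$ with reduced special fibre \cite{Pa,St}. So it is normal, and its dualizing sheaf $\mathcal D$ is invertible. \'Etale locally it carries universal isogenies $\phi:B\to B'$ and $\phi':B'\to B$ of polarized abelian surfaces, with $\phi'\phi=p$. The maps $\phi^*$ and $\phi'^*$ are adjoint for the pairings on de Rham cohomology. On the generic fibre, $T_p$ is given by $p^{-2}\phi^*:\pr_2^*\omega\to\pr_1^*\omega$ followed by the trace along $\pr_1$.

We claim that the map
\[
\pr_1^*\omega\otimes\pr_2^*\omega\xrightarrow{1\otimes p^{-2}\phi^*}\pr_1^*\omega^{2}\cong\Omega^2_{Y_0(p)}
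\]
on the generic fibre extends to a map to $\mathcal D$. By normality we may work at a generic point of the special fibre. There $Y_0(p)$ is smooth and $p$ is a uniformizer. Decompose the invariant differentials under $\calO_F$ as $\omega_{B,1}\oplus\omega_{B,2}$, and likewise for $B'$. By the definition of the Kodaira--Spencer map, our map is the exterior product of the two maps
\[
\omega_{B,i}\otimes\omega_{B',i}\to\Omega^1[1/p],\qquad s\otimes s'\mapsto p^{-1}\langle\nabla s,\phi^*s'\rangle=p^{-1}\langle\nabla\phi'^*s,s'\rangle.
\]
The maps $\phi^*$ and $\phi'^*$ between the lines $\omega_{B',i}$ and $\omega_{B,i}$ have composite $p$, so one of them is divisible by $p$. One of the two expressions is then visibly integral, and the claim follows.

We have obtained a map $\pr_2^*\omega\to\mathcal D\otimes\pr_1^*\omega^{-1}=\pr_1^!\omega$, that is, a map $R\pr_{1*}\pr_2^*\omega\to\omega$. Reducing it modulo $p^n$ gives an endomorphism of $H^0(Y,\omega/p^n)$, which equals $H^0(X,\omega/p^n)$ by the Koecher principle. It commutes with prime-to-$p$ correspondences. Over the ordinary locus $\pr_1$ is finite flat and the duality trace is the usual trace. So on the Tate object our operator is the reduction of the classical one.
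\end{proof}

\begin{proposition}\label{P:H0}
Let $\TT_0$ be the image of $\TT^\calS$ in the endomorphisms of $H=H^0(X,\omega/p^n)_\gothm$. There is a continuous function $\Tr:G_{F,\calS}\to\TT_0$ such that $\Tr(\Frob_\gothq)=T_\gothq$ for $\gothq\notin\calS$, and $\Tr(g\tau)=\Tr(g)$ for all $g$ and all $\tau\in I_p$.
\end{proposition}

\begin{proof}
Take $k$ large with $(p-1)p^{n-1}\mid k-1$. Let $\tilde h$ be the canonical lift of $h^{(k-1)/(p-1)}$ modulo $p^n$, and let $M$ be the $\gothm$-part of the cusp forms of weight $k$ over $W$. By \eqref{E:vanishing}, multiplication by $\tilde h$ embeds $H$ in $M/p^n$. This embedding is $\TT^\calS$-linear and preserves $q$-expansions. The traces of the representations attached to the eigenforms in $M$ \cite{Ta1} define a continuous function $\Tr$ with values in the image of $\TT^\calS$ in $\End(M)$, and hence one with values in $\TT_0$.

Write $U$ for $T_p$ acting on $M$, and define $V:H\to M/p^n$ by $Vf=\tilde h\,T_pf-U(\tilde hf)$. The map $V$ is $\TT^\calS$-linear, and the $q$-expansions give
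\begin{equation}\label{E:V}
a(y,Vf)=a(y\varpi_p^{-1},\langle p\rangle f),\qquad UVf=\tilde h\langle p\rangle f.
\end{equation}
So $U$ maps $\tilde hH+VH$ onto itself. This module has finite length, so it lies in $M^{\mathrm{ord}}/p^n$, where $M^{\mathrm{ord}}$ is the summand of $M$ on which $U$ is invertible.

Let $\alpha\in\End(M^{\mathrm{ord}})$ be the unit root of $x^2-Ux+p^{2(k-1)}\langle p\rangle$, given by Hensel's lemma. Then $\alpha\equiv U\pmod{p^n}$. Let $r$ be the representation attached to an eigenform in $M^{\mathrm{ord}}$, let $\varphi$ be a Frobenius element at $p$, and let $\varepsilon$ be the cyclotomic character. By a theorem of Wiles \cite[Theorem 2]{Wi}, the decomposition group at $p$ preserves a line in $r$ on which $I_p$ acts by $\varepsilon^{k-1}$, and $\varphi$ acts on the quotient by $\alpha$. Thus
\[
\big(r(\tau)-\varepsilon^{k-1}(\tau)\big)\big(r(\varphi)-\alpha\big)=0\qquad(\tau\in I_p).
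\]
Multiply by $r(g)$ and take traces. As $M^{\mathrm{ord}}$ is torsion-free and is spanned over $\CC$ by eigenforms, we get $t'=\alpha t$ on $M^{\mathrm{ord}}$, where
\[
t=\Tr(g\tau)-\varepsilon^{k-1}(\tau)\Tr(g),\qquad t'=\Tr(g\tau\varphi)-\varepsilon^{k-1}(\tau)\Tr(g\varphi).
\]
Both $t$ and $t'$ come from $\TT^\calS$, so they commute with $V$. Applying the identity to $Vf$ gives
\[
V(t'f)=UV(tf)=\tilde h\langle p\rangle tf .
\]
By \eqref{E:V}, the coefficients of the left side vanish when $y_p$ is a unit. So $tf=0$ by Lemma~\ref{L:katz}. Since $\varepsilon^{k-1}\equiv1\pmod{p^n}$, this is the assertion.
\end{proof}

\section{Duality in weight one}\label{Sec:4}

Fix $\calK$ and an integer $m\ge1$.

\subsection{An auxiliary prime}
Choose a prime $v\notin\calS$ with $\Nm(v)\equiv1\pmod{p^{m+1}}$, and put
\[
\Lambda=W[\zeta]\Big/\Big(\frac{\zeta^{p^{m+1}}-1}{\zeta^p-1}\Big),\qquad \pi=\zeta-1,\qquad Q=\Lambda[1/p],\qquad I=Q/\Lambda.
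\]
The ring $\Lambda$ is local, Gorenstein, and finite free over $W$. Its Matlis duality is $M^\vee=\Hom_\Lambda(M,I)$. The element $\pi$ is invertible in $Q$, and $\Lambda/\pi=W/p^m$. Every homomorphism $\Lambda\to\CC$ sends $\zeta$ to a root of unity of order $p^j$ with $j\ge2$.

Choose a surjection $\eta:(\calO_F/v)^\times\to\zeta^\ZZ$, and define a character of the Iwahori subgroup $K_0(v)$ by $\chi\smat abcd=\eta(a/d)$. At any level equal to $K_0(v)$ at $v$, it defines a rank one local system of $\Lambda$-modules on $Y$. The monodromy around the boundary is unipotent modulo the centre, so $\chi$ is trivial on it, and the local system extends to $X$ by purity. Let $\calL$ be its tensor product with $\omega$. Then $\calL/\pi=\omega/p^m$.

The sections of $\calL$ are weight one forms on which $K_0(v)$ acts by $\chi$. The operator $U_v$ attached to $\diag(\varpi_v,1)$ acts on them, with $a(y,U_vf)=a(y\varpi_v,f)$ for $y_v$ integral. We put
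\[
\TT=\TT^{\calS\cup\{v\}},\qquad \TT'=\TT\otimes_W\Lambda[U_v].
\]

A reader who assumes that $p\ge7$ and $\bar\rho(G_F)\supset\SL_2(\FF_p)$ may omit $v$, and take $\Lambda=W$, $\pi=p^m$ and $\calL=\omega$.

\subsection{Levels and Hecke operators}\label{S:levels}
From now on the level is fixed outside $\Sigma=\calS\setminus\{p\}$: it is $K_0(v)$ at $v$ and maximal elsewhere. Global units of norm one act trivially on the resulting tower and on $\calL$. Let $G$ be the quotient of $\prod_{\gothq\in\Sigma}\GL_2(F_\gothq)$ by the closure of this group of units. A \emph{level} will mean a sufficiently small compact open subgroup $K\subset G$. For $J$ normal in $K$, the Galois group of $Y_J\to Y_K$ is then exactly $K/J$, so traces are sums over cosets.

A \emph{Hecke operator} from level $J$ to level $K$ is a compactly supported function $a:K\backslash G/J\to\TT'$. It acts on sections by $f\mapsto\sum_{g\in G/J}a(g)\,gf$, and on cohomology by pull-back and trace. Such operators compose by convolution, and they commute with $\TT'$. For a $\Lambda$-module $M$, put
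\[
H^i(K,M)=H^i\big(X_K,\calL(-D)\otimes_\Lambda M\big)_\gothm,\qquad S(K)=H^0(K,I).
\]

\subsection{An involution}
Let $w\in\GL_2(\AA)$ have component $\smat01{\varpi_v}0$ at $v$ and $\diag(1,-1)$ elsewhere, so that $w^2=-\det w$. Define an anti-involution by $g^*=\det(g)\,wg^{-1}w^{-1}$. Explicitly,
\[
\smat abcd^*=\smat dbca\quad\text{away from }v,\qquad \smat abcd^*=\smat a{-c/\varpi_v}{-\varpi_vb}d\quad\text{at }v.
\]
It preserves $K_0(v)$, the character $\chi$, and the double cosets defining $T_\gothq$, $S_\gothq$ and $U_v$. For a Hecke operator $a$ from $J$ to $K$, put $a^*(g)=a(g^*)$. This is a Hecke operator from $K^*$ to $J^*$, and $(ab)^*=b^*a^*$.

On complex points define $\theta(z,g)=(z,\det(g)^{-1}gw)$. Then
\begin{equation}\label{E:theta}
\theta(z,gk)=\theta(z,g)(k^*)^{-1},\qquad \theta^2(z,g)=(z,-g),
\end{equation}
so $\theta$ maps $Y_K$ isomorphically to $Y_{K^*}$. If $f'$ is a local section of $\calL$, then by \eqref{E:automorphy} the function $f'\circ\theta$ has automorphy factor $\Nm(cz+d)$, and by \eqref{E:theta} it transforms under $K_0(v)$ by $\chi^{-1}$. Therefore $f\otimes f'\mapsto f\cdot(f'\circ\theta)\,(2\pi i)^2dz_1\wedge dz_2$ defines an isomorphism
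\begin{equation}\label{E:KS}
\calL\otimes_\Lambda\theta^*\calL\cong\Omega^2_{X_K}(D)\otimes_W\Lambda
\end{equation}
over $\CC$. It is symmetric: applying $\theta^*$ interchanges the two factors. Indeed $\theta$ does not move $z$, and $f(z,-g)=\Nm(-1)f(z,g)=f(z,g)$ because $F$ is quadratic.

All this holds over $W$. To see it, take a level stable under $k\mapsto k/\det k$; such levels are cofinal. Each component contains a point $(z,g_0)$ with $g_0\in\GL_2(\AA^p)$, and on that component $\theta$ is translation by $\det(g_0)^{-1}w$. So $\theta$ extends to the integral models and, for matching cone decompositions, to their compactifications. On that component \eqref{E:KS} is the Kodaira--Spencer isomorphism up to a unit. The identities above hold over $W$ by flatness, and the general level follows by descent.

Serre duality now gives perfect pairings
\begin{equation}\label{E:serre}
H^i(X_K,\calL\otimes M)\times H^{2-i}(X_{K^*},\calL(-D)\otimes M^\vee)\to I,\qquad (x,y)=\tr(x\cup\theta^*y),
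\end{equation}
for $M$ of finite length and for $M=I$. Pull-back is adjoint to trace. Hence \eqref{E:theta} shows that $(ax,y)=(x,a^*y)$ for every Hecke operator $a$, and that the elements of $\TT'$ are self-adjoint.

\begin{lemma}\label{L:char0}
Let $K$ be any level and $i$ any degree.
\begin{enumerate}
\item The map $H^i(K,M)\to H^i(X_K,\calL\otimes M)_\gothm$ is bijective if $M$ has finite length or is one of $\Lambda$, $Q$, $I$.
\item $H^i(K,Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By d\'evissage and passage to limits we may take $M=\FF$, so that $\calL\otimes M=\omega/p$. By Lemma~\ref{L:constant} the map is bijective for $i=0$ and injective for $i=1$, at every level. Its transpose under \eqref{E:serre} is the same map in degree $2-i$ and level $K^*$. So it is also bijective for $i=2$ and surjective for $i=1$.

(2) Suppose not, and extend scalars along a map $Q\to\CC$ for which the group is nonzero. By (1), it lies in the image of the cohomology of $\calL(-D)$ in that of $\calL$. By a theorem of Harris \cite[\S5]{Ha}, this image is represented by square-integrable harmonic forms. We obtain a discrete automorphic representation $\Pi$ whose eigenvalues lift $\gothm$, and such that $\Pi_v$ contains the character $\chi$ of $K_0(v)$. Its archimedean components have the infinitesimal character of weight one and contain a vector of weight $\pm1$. They are therefore limits of discrete series, and $\Pi$ is generated by a holomorphic cusp form of weight one.

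By Rogawski and Tunnell \cite{RT}, there is a representation $r:G_F\to\GL_2(\CC)$ with finite image attached to $\Pi$. It lifts $\bar\rho$, so it is irreducible and not induced. Its projective image is thus $A_4$, $S_4$ or $A_5$, and has no element of order greater than $5$.

On the other hand, $\Pi_v$ is a principal series whose two characters restrict to $\eta$ and $\eta^{-1}$ on the units. Local-global compatibility holds at principal series places \cite{Ja} (see also \cite[Theorem 1.1]{Ne}). So the projective image of inertia at $v$ is cyclic of the same order as $\eta^2$. This order is at least $p^2>5$, a contradiction.
\end{proof}

\subsection{Two pairings}
Identify $\Lambda/\pi$ with $I[\pi]$ by $1\mapsto\pi^{-1}$, and hence with its own dual. By Lemma~\ref{L:char0}(1), the pairing \eqref{E:serre} restricts to a perfect pairing between $H^i(K,\Lambda/\pi)$ and $H^{2-i}(K^*,\Lambda/\pi)$. The isomorphism \eqref{E:KS} is symmetric and the cup product is graded commutative, so
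\begin{equation}\label{E:skew}
(x,y)=-(y,x)\qquad\text{for }x\in H^1(K,\Lambda/\pi),\ y\in H^1(K^*,\Lambda/\pi).
\end{equation}
By Lemma~\ref{L:char0}(2), the connecting maps $\partial:H^i(K,I)\to H^{i+1}(K,\Lambda)$ are isomorphisms of modules of finite length. We obtain a second perfect pairing
\[
S(K)\times H^1(K^*,I)\to I,\qquad\langle f,\xi\rangle=(f,\partial\xi),
\]
for which Hecke operators have the same adjoints. Write $\iota:H^1(K,\Lambda/\pi)\to H^1(K,I)$ for the natural map.

\subsection{Cochains}
Let $V(K)$ and $P(K)$ be the localizations at $\gothm$ of
\[
H^0\big(X_K\setminus Z,\calL(-D)\otimes I\big)\qquad\text{and}\qquad H^1_Z\big(X_K,\calL(-D)\otimes I\big).
\]
These are the forms on the ordinary locus and their polar parts along $Z$. By \eqref{E:vanishing} and d\'evissage, there is no $H^1$ on $X_K\setminus Z$. So the local cohomology sequence reads
\begin{equation}\label{E:presentation}
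0\to S(K)\to V(K)\xrightarrow{\ d\ }P(K)\to H^1(K,I)\to0.
\end{equation}
Elements of $V(K)$ and $P(K)$ are sections of sheaves, and are determined by their restrictions to $Y_K$, where the tower is \'etale. Hecke operators therefore act on all four terms, commute with $d$, and compose as in \S\ref{S:levels}.

\begin{lemma}\label{L:bockstein}
For $x\in H^1(K,\Lambda/\pi)$, the class $\iota x$ has a representative $\tilde x\in P(K)$ with $\pi\tilde x=0$ and with the following property. If $t\in\TT$ and $t\tilde x=du$, then $\pi u\in S(K)$ and
\[
(tx,y)=\pm\langle\pi u,\iota y\rangle\qquad\text{for all }y\in H^1(K^*,\Lambda/\pi).
\]
The sign is universal.
\end{lemma}

\begin{proof}
The sequence \eqref{E:presentation} is also exact with $\Lambda/\pi$ in place of $I$. Lift $x$ to its third term, and let $\tilde x$ be the image of this lift in $P(K)$. If $t\tilde x=du$, then $d(\pi u)=0$, so $\pi u\in S(K)$. Moreover $tx=\pm\delta(\pi u)$, where $\delta$ is the connecting map of
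\[
0\to\Lambda/\pi\to I\xrightarrow{\ \pi\ }I\to0 ,
\]
since $\delta$ is computed by dividing by $\pi$ in $V(K)$ and applying $d$. The dual sequence is $0\to\Lambda\xrightarrow{\pi}\Lambda\to\Lambda/\pi\to0$, and its connecting map is $\partial\iota$. Connecting maps of dual sequences are adjoint up to a universal sign.
\end{proof}

\section{Unramifiedness in all degrees}\label{Sec:5}

The result we need is the following comparison of Hecke actions.

\begin{theorem}\label{T:comparison}
Given $\calK$ and $m<\infty$, there are a finite set $\calS'\supset\calS$, a sufficiently small group $\calK'$ which is maximal at $p$ and outside $\calS'$, and an integer $n$, with the following property. Every element of $\TT^{\calS'}$ which kills $H^0(X_{\calK'},\omega/p^n)_\gothm$ also kills $H^\bullet(X_\calK,\omega/p^m)_\gothm$.
\end{theorem}

We keep the notation of Section~\ref{Sec:4}. Let $N\subset G$ be the upper unipotent subgroup, and regard $\psi$ as a character of $N$. A compact open subgroup $N_0\subset N$ has pro-order prime to $p$, so we can form the idempotent measure
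\[
e=e_{N_0}=\frac1{\mathrm{vol}(N_0)}\int_{N_0}\psi(n)^{-1}n\,dn .
\]
Since $*$ fixes $N$ pointwise, $e^*=e$.

\begin{lemma}\label{L:GK}
Let $\Phi:G\to\TT'$ be locally constant with compact support. Then $e\Phi e=e\Phi^*e$ for all sufficiently large $N_0$.
\end{lemma}

\begin{proof}
Pull $\Phi$ back to $\prod_{\gothq\in\Sigma}\GL_2(F_\gothq)$. By linearity we may assume that it is the characteristic function of a product of compact open sets, and then that there is only one factor. The identity can now be checked over $\CC$. The theorem of Gelfand and Kazhdan (\cite{GK}; \cite[Theorem 4.4.2]{Bu}) says that a distribution on $\GL_2(F_\gothq)$ which transforms by $\psi$ under both left and right convolution by $N$ is invariant under $\smat abcd\mapsto\smat dbca$. So $\Phi-\Phi^*$ vanishes in the $(N\times N,\psi\times\psi)$-coinvariants of the space of test functions. A vector vanishes in these coinvariants exactly when it is killed by the average over some, and then any larger, compact open subgroup.
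\end{proof}

\begin{lemma}\label{L:generator}
Let $\xi\in H^1(K,I)$ and $\xi'\in H^1(K^*,I)$. There are a level $J=J^*$, a class $\epsilon\in H^1(J,I)$, and Hecke operators $a$ from $J$ to $K$ and $b$ from $J$ to $K^*$, such that
\[
a\epsilon=\xi,\qquad b\epsilon=\xi',\qquad a^*b=b^*a.
\]
\end{lemma}

\begin{proof}
For a cusp form $f$ of any level, let $\lambda(f)=a(1,f)$. By \eqref{E:mirabolic} we have $\lambda(ef)=\lambda(f)$ for every $N_0$.

We claim that every $\Lambda$-linear map $S(K)\to I$ has the form $f\mapsto\lambda(\beta f)$, for a compactly supported function $\beta:G/K\to\TT'$. These maps form a $\Lambda$-submodule of $S(K)^\vee$, and $S(K)$ has finite length. So it suffices to show that an $f$ killed by all of them is zero. By \eqref{E:mirabolic}, such an $f$ satisfies $a(y,Tf)=0$ for all $T\in\TT'$ and all $y\in\prod_{\gothq\in\Sigma}F_\gothq^\times$. Induction with \eqref{E:Tq} and the formula for $U_v$ gives $a(y,f)=0$ whenever $y_p$ is a unit. Hence $f=0$ by Lemma~\ref{L:katz}, which proves the claim.

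We may thus choose $\alpha:G/K^*\to\TT'$ and $\beta:G/K\to\TT'$ with
\[
\langle f,\xi\rangle=\lambda(\alpha f)\quad(f\in S(K^*)),\qquad\langle f,\xi'\rangle=\lambda(\beta f)\quad(f\in S(K)).
\]
Apply Lemma~\ref{L:GK} to $\Phi=\beta\alpha^*$, for which $\Phi^*=\alpha\beta^*$. With the resulting $e$, put $a=\alpha^*e$ and $b=\beta^*e$. Then
\[
b^*a=e\Phi e=e\Phi^*e=a^*b.
\]
Choose a level $J=J^*$ under which $a$ and $b$ are right invariant. Let $\epsilon\in H^1(J,I)$ be the class with $\langle f,\epsilon\rangle=\lambda(f)$ for $f\in S(J)$. For $f\in S(K^*)$ we have
\[
\langle f,a\epsilon\rangle=\langle a^*f,\epsilon\rangle=\lambda(e\alpha f)=\lambda(\alpha f)=\langle f,\xi\rangle .
\]
So $a\epsilon=\xi$, and in the same way $b\epsilon=\xi'$.
\end{proof}

We come to the main step.

\begin{proposition}\label{P:sign}
Let $x\in H^1(K,\Lambda/\pi)$ and $y\in H^1(K^*,\Lambda/\pi)$. There is a level $J$ such that $(tx,y)=0$ for every $t\in\TT$ which kills $S(J)$.
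\end{proposition}

\begin{proof}
Take $J,\epsilon,a,b$ from Lemma~\ref{L:generator}, applied to $\iota x$ and $\iota y$. Take $\tilde x,\tilde y$ from Lemma~\ref{L:bockstein}, and lift $\epsilon$ to $\tilde\epsilon\in P(J)$. If $t$ kills $S(J)$, then it kills the dual module $H^1(J,I)$. By \eqref{E:presentation} we can therefore write
\[
t\tilde\epsilon=dc,\qquad\tilde x=a\tilde\epsilon+du,\qquad\tilde y=b\tilde\epsilon+du',
\]
with $c\in V(J)$, $u\in V(K)$ and $u'\in V(K^*)$. Then $t\tilde x=d(ac+tu)$ and $t\tilde y=d(bc+tu')$. Lemma~\ref{L:bockstein} shows that
\[
f=\pi(ac+tu)\in S(K),\qquad f'=\pi(bc+tu')\in S(K^*),
\]
and that, with the same sign in both formulas,
\[
(tx,y)=\pm\langle f,b\epsilon\rangle=\pm\langle b^*f,\epsilon\rangle,\qquad (ty,x)=\pm\langle f',a\epsilon\rangle=\pm\langle a^*f',\epsilon\rangle.
\]
Put $s=\pi(b^*u-a^*u')\in V(J)$. Since $b^*a=a^*b$, we have
\[
b^*f-a^*f'=ts\qquad\text{and}\qquad ds=\pi(b^*\tilde x-a^*\tilde y)=0.
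\]
The second equality says that $s\in S(J)$, so $ts=0$. Hence $(tx,y)=(ty,x)$. On the other hand $(ty,x)=-(x,ty)=-(tx,y)$, by \eqref{E:skew} and the self-adjointness of $t$. As $p$ is odd, $(tx,y)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:comparison}}
Let $K$ be the level obtained from $\calK$ by imposing $K_0(v)$ at $v$. The covering has degree $\Nm(v)+1\equiv2\pmod p$. So pull-back and Lemma~\ref{L:char0}(1) embed $H^\bullet(X_\calK,\omega/p^m)_\gothm$ in $H^\bullet(K,\Lambda/\pi)$.

Apply Proposition~\ref{P:sign} to all pairs taken from finite sets of generators of $H^1(K,\Lambda/\pi)$ and $H^1(K^*,\Lambda/\pi)$. Choose a level $J\subset K\cap K^*$ contained in all the resulting levels, and let $t\in\TT$ kill $S(J)$. Pull-back is injective on modular forms, so $t$ kills $H^1(K,\Lambda/\pi)$ by the proposition and perfectness of the pairing. It also kills the submodules $H^0(K,\Lambda/\pi)$ and $H^0(K^*,\Lambda/\pi)$ of $S(J)$. The second is dual to $H^2(K,\Lambda/\pi)$. Thus $t$ kills $H^\bullet(K,\Lambda/\pi)$.

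Finally, $S(J)$ is killed by some $p^n$, and $I[p^n]$ is free over $W/p^n$. Hence $S(J)$ embeds in a sum of copies of $H^0(X_{\calK'},\omega/p^n)_\gothm$, where $\calK'$ is given by $J$ at $\Sigma$ and by $\ker\chi$ at $v$. Take $\calS'=\calS\cup\{v\}$. \qed

\subsection{Proof of Theorem~\ref{T:main}}
After a faithfully flat extension of scalars, we may assume that $\calO$ and $A$ are finite over $W$. Let $\gothm$ be the inverse image in $\TT^\calS$ of the maximal ideal of $A$.

Suppose first that $m<\infty$. As a $W$-module, $\calO/\varpi^m$ is a finite direct sum of modules $W/p^{m_i}$. So $H^\bullet(X_{\calO/\varpi^m},\omega)$ is the direct sum of the $H^\bullet(X,\omega/p^{m_i})$, compatibly with $\TT^\calS$. Apply Theorem~\ref{T:comparison} to each $m_i$, and pass to a common $\calS'$, $\calK'$ and $n$. Then the map $\TT^{\calS'}\to A$ factors through the algebra $\TT_0$ of Proposition~\ref{P:H0} for $H^0(X_{\calK'},\omega/p^n)_\gothm$. By the Chebotarev density theorem, $\tr\rho$ is the image of the function $\Tr$. Therefore
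\[
\tr\big(\rho(g)(\rho(\tau)-1)\big)=0\qquad(g\in G_F,\ \tau\in I_p).
\]
Since $\bar\rho$ is absolutely irreducible, the matrices $\rho(g)$ span $M_2(A)$. Hence $\rho(\tau)=1$.

Now let $m=\infty$ and $H=H^\bullet(X_\calO,\omega)$, and fix $r\geq1$. By the Artin--Rees lemma, for $m'$ large the Hecke operators which kill $H/\varpi^{m'}$ vanish in $A/p^r$. The module $H/\varpi^{m'}$ embeds in $H^\bullet(X_{\calO/\varpi^{m'}},\omega)$, so $\rho\bmod p^r$ arises from the latter. It is therefore unramified at $p$ for every $r$, and so is $\rho$. \qed

\end{document}
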